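\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\s}{\mathbf{s}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}

\title{Private Interdependent Valuations:\\ Tight Bounds for Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study combinatorial auctions with interdependent values, where both the signals and the valuation functions are private. Truthful mechanisms for this model have so far been designed for single-parameter bidders, and they lose a constant factor even when valuations are submodular over signals (SOS). Going beyond such settings was raised as a major open problem by Eden, Feldman, Mauras and Mohan.

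We consider $m$ heterogeneous goods with $B$ copies each, arbitrary preferences over bundles, and multi-dimensional signals. We assume only that the value of each bundle is monotone and SOS in the signals. For $B\ge m\ge3$, the best approximation ratio of an ex-post truthful mechanism is $1+\Theta(\sqrt{m/B})$. Thus almost all of the optimal welfare is attainable in large markets, with no prior, no single-crossing, no separability, and no knowledge of the valuation functions. For $\log m\le B\le m$, the best ratio is $\Theta(\sqrt{m/B})$ up to a factor $\sqrt{\log(2m/B)}$. For every supply, including $B=1$, we obtain an $O(m^{2/3})$-approximation.

The mechanism offers each bidder random item prices, with density proportional to a negative power of the dual objective of a market from which she has been erased. The Borell--Brascamp--Lieb inequality shows that all but a few bidders can be coupled to face the same prices, however many bidders there are.
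\end{abstract}

\section{Introduction}

A firm that bids on a package of drilling rights or spectrum licenses rarely knows what the package is worth. Its rivals hold surveys and forecasts that would change its estimate. In the interdependent values model of Milgrom and Weber~\cite{MW82}, every bidder has a private signal, and her value is a function of all the signals. Efficient truthful auctions exist in this model under a single-crossing condition. When signals have several dimensions, as is natural with several goods, efficiency is generically impossible~\cite{JM01}.

\medskip\noindent{\bf Approximation with public valuations.}
Eden, Feldman, Fiat, Goldner and Karlin~\cite{EFFGK19} replaced single-crossing by submodularity over signals (SOS), which says that information has diminishing returns. They obtained a $4$-approximation to the optimal welfare in combinatorial auctions under two further assumptions. The seller must know the valuation functions. The functions must also be separable, meaning that a value is the sum of a term in the bidder's own signal and a term in the other signals.

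\medskip\noindent{\bf Private valuation functions.}
The way a firm turns information into a value is itself a trade secret. Eden, Goldner and Zheng~\cite{EGZ22} therefore let the valuation functions be private too. For SOS valuations, constant approximations are known for a single item and for identical items with unit-demand bidders~\cite{EFGMM23,EFMM24}. Eden, Feldman, Mauras and Mohan~\cite{EFMM24} single out richer settings as a major open problem.

These mechanisms evaluate each bidder against the \emph{shadow values} of the others, which are their values when her signal is erased. This gives truthfulness, and the work lies in showing that the $n$ separate evaluations do not promise too much in total. With several goods this becomes much harder. A tiny change in values can move a bidder from one bundle to another. Many bidders may then want the same good, while each of them sees a shadow market in which that good is unwanted. We determine how much welfare this costs.

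\subsection{Our Results}

Let $\alpha(m,B)$ be the best approximation ratio of a truthful mechanism for $m$ goods with $B$ copies each, in the worst case over the number of bidders and their signal spaces. Preferences over bundles are unrestricted and may include complements. Our first result is that truthfulness is almost free once $B$ is much larger than $m$.

\medskip\noindent{\bf Theorem 1} (Theorem~\ref{thm:large}): For combinatorial auctions with private interdependent SOS valuations, there is a truthful mechanism whose expected welfare is at least $(1-5\sqrt{m/B})$ times the optimum, at every profile.

\medskip
The guarantee does not depend on the number of bidders, the range of the values or the signal spaces. Already for $m=1$, it replaces the constant factor known for $B$ identical items by one that tends to $1$.

The mechanism posts random prices. Let $D(p)$ be the dual objective of the welfare linear program at prices $p$. Market-clearing prices minimize $D$, but a minimizer can jump when one signal is erased. We instead draw $p$ with density proportional to $D(p)^{-\kappa}$, and each bidder's prices come from her own shadow market. Two facts drive the analysis. First, integration by parts shows that such prices keep expected demand within supply and lose only an $m/(\kappa-1)$ fraction of the welfare. Second, a suitable power of the normalizing constant is a convex function of the values. SOS then implies that the total variation distances between the $n$ personal price distributions and the distribution for the real market \emph{sum} to at most $2\kappa$. Setting aside $O(\kappa)$ copies of each good covers all disagreements.

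The same mechanism, with one price for each group of goods, handles small supplies.

\medskip\noindent{\bf Theorem 2} (Theorem~\ref{thm:small}): For all $m$ and $B$, there is a truthful mechanism with approximation ratio $O(\min\{m^{1/B}(1+\sqrt{m/B}),\ m^{2/3}\})$.

\medskip
For comparison, selling $B$ copies of the grand bundle gives only $O(m)$. Our last result shows that the dependence on $m/B$ is the right one.

\medskip\noindent{\bf Theorem 3} (Theorems~\ref{thm:lb1} and~\ref{thm:lb2}): If $B\ge m\ge3$, then $\alpha(m,B)\ge1+\frac1{60}\sqrt{m/B}$, even for public valuation functions. If $B\le m$, then $\alpha(m,B)=\Omega\big(\sqrt{(m/B)/\log(2m/B)}\big)$.

\medskip
The three theorems give the following bounds, where logarithms are in base $2$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
Supply & Lower bound on $\alpha(m,B)$ & Upper bound on $\alpha(m,B)$\\\hline
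$B\ge m\ge3$ & $1+\Omega(\sqrt{m/B})$ & $1+O(\sqrt{m/B})$\\
$\log m\le B\le m$ & $\Omega\big(\sqrt{(m/B)/\log(2m/B)}\big)$ & $O(\sqrt{m/B})$\\
$B=1$ & $\Omega\big(\sqrt{m/\log(2m)}\big)$ & $O(m^{2/3})$
\end{tabular}
\end{center}
In particular, a constant approximation is possible if and only if $B=\Omega(m)$. In large markets, publishing the valuation functions does not improve the rate of convergence.

Several questions remain open. There is a polynomial gap for constant $B$. Our upper bounds hold for scalar and vector signals alike, but our lower bounds use vector signals, so scalar signals may permit better ratios. Finally, our mechanisms are truthful in expectation over their own coins, as in~\cite{EFMM24}, and we make no claim about their running time.

\subsection{Related Work}

The closest works are~\cite{EGZ22,EFGMM23,EFMM24}. We take from them the use of shadow values, the idea of running one process per bidder, and the self-bounding property of SOS functions (also found in~\cite{LSZ22}). The eating mechanism of~\cite{EFMM24} is a $5$-approximation for one item, and the same paper handles matroids for $d$-critical valuations. We do not improve the single-item constant.

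For public SOS valuations and one item, the factor $4$ of~\cite{EFFGK19} was improved to $2$ for binary signals~\cite{AT21} and to $3.315$ in general~\cite{LSZ22}. Feldman~\cite{Fel26} recently showed that $3$ is the tight factor for universally truthful mechanisms. Loiseau, Mauras and Xu~\cite{LMX26} study the complexity of finding the best mechanism for given functions. McLean and Postlewaite~\cite{MP04} obtain nearly efficient auctions when bidders are informationally small. Their result is Bayesian, whereas ours is prior-free and allows individual signals to have a large effect.

Sampling from a density that favors good solutions is the idea of the exponential mechanism~\cite{MT07}. Coordinating bidders through noisy dual prices appears in jointly private optimization~\cite{HHRW16}. The loss of dimension divided by inverse temperature is familiar from simulated annealing~\cite{KV06}. Differential privacy bounds the effect of each participant in the worst case, which is impossible here because one signal may account for all of the welfare. We bound the sum of the effects instead. Realizing a scaled fractional solution as a lottery follows Lavi and Swamy~\cite{LS11}. Our lower bounds use additive secret sharing. The first is in the spirit of fingerprinting arguments~\cite{BUV14}, and the second iterates incentive constraints along nested bundles, an approach related to that of Dughmi and Vondr\'ak~\cite{DV11}.

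\section{Preliminaries}

\subsection{Interdependent Valuations and Truthful Mechanisms}

There are $n\ge2$ bidders and $m$ goods, with $B$ copies of each good. A bundle is a set $T\subseteq[m]$. An allocation gives each bidder a bundle, and is feasible if every good is in at most $B$ of these bundles.

Bidder $i$ has a private signal $s_i\in S_i$, where $S_i$ is a product of finitely many subsets of $\R_+$, each containing $0$. She also has a private valuation $v_i(T,\s)\ge0$, defined for every bundle $T$ and signal profile $\s$, with $v_i(\emptyset,\s)=0$. Her \emph{type} is the pair $(s_i,v_i)$. We write $\OPT$ for the largest welfare $\sum_i v_i(T_i,\s)$ of a feasible allocation.

A mechanism maps reported types to a lottery over feasible allocations and to payments. Utility is expected value minus expected payment.

\begin{definition}[EPIC-IR]
A mechanism is \emph{ex-post incentive compatible} (EPIC) if, at every type profile, each bidder maximizes her utility by reporting her type when the others report theirs. It is EPIC-IR, or \emph{truthful}, if this utility is also non-negative. It is an \emph{$\alpha$-approximation} if its expected welfare is at least $\OPT/\alpha$ at every type profile.
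\end{definition}

\subsection{Valuation Classes}

\begin{definition}[SOS valuations]
A valuation $v$ is SOS if, for every bundle $T$, the function $f=v(T,\cdot)$ is non-decreasing and satisfies $f(\s\vee\s')+f(\s\wedge\s')\le f(\s)+f(\s')$, where $\vee$ and $\wedge$ act coordinatewise.
\end{definition}

For scalar signals this is the usual definition, applied to each bundle. All valuations, true or reported, are SOS.

A \emph{table} $w$ lists a number $w_k(T)\ge0$ for each bidder $k$ and bundle $T$, with $w_k(\emptyset)=0$. A type profile determines the \emph{real table} $w_k(T)=v_k(T,\s)$. It also determines, for each $i$, a \emph{shadow table} $w^{(i)}$:
\[
w^{(i)}_i(T)=0,\qquad w^{(i)}_k(T)=v_k\big(T,(\s_{-i},0_i)\big)\quad\text{for }k\ne i.
\]
The table $w^{(i)}$ does not depend on the type of bidder $i$. Our mechanisms use SOS only through the following form of the self-bounding property.

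\begin{lemma}[\cite{EGZ22,LSZ22}]\label{lem:sb}
Entrywise, $0\le w^{(i)}\le w$ for all $i$, and $\sum_i w^{(i)}\ge(n-2)w$.
\end{lemma}
\begin{proof}
The first claim is monotonicity. Let $f=v_k(T,\cdot)$, and let $\s^i$ be $\s$ with the first $i$ signals set to zero. Submodularity gives $f(\s)-f(\s_{-i},0_i)\le f(\s^{i-1})-f(\s^i)$. Summing over $i$ bounds the total of these losses by $f(\s)$. Erasing row $k$ in $w^{(k)}$ loses at most another $f(\s)$.
\end{proof}

\subsection{Convexity Preliminaries}

A \emph{fractional allocation} $x$ gives each bidder $i$ a probability distribution $x_i$ over bundles. Its welfare is $\sum_i\langle x_i,w_i\rangle$, and its \emph{load} on good $\ell$ is $\sum_i\sum_{T\ni\ell}x_i(T)$. The next lemma is the Shapley--Folkman argument~\cite{Starr69}.

\begin{lemma}\label{lem:sf}
If $x$ has load at most $B-m$ on every good, then there is a lottery over feasible allocations in which the bundle of each bidder $i$ has distribution $x_i$.
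\end{lemma}
\begin{proof}
The fractional allocations with the same loads as $x$ form a polytope, defined by non-negativity and $n+m$ equations. A vertex has at most $n+m$ positive coordinates, so at most $m$ of its $n$ distributions are not point masses. Draw a random vertex $y$ with expectation $x$, and let each bidder draw a bundle from $y_i$. Bidders with point masses use at most $B-m$ copies of each good, and the others use at most $m$.
\end{proof}

We also need the Borell--Brascamp--Lieb inequality. The form below is the case of exponent $-1/\nu$ and weights $1/2$, for functions supported on the orthant.

\begin{theorem}[Borell~\cite{Bor75}, Brascamp and Lieb~\cite{BL76}]\label{thm:bbl}
Let $\nu>r$. For a continuous function $F:\R_+^r\to(0,\infty)$ with $F^{-\nu}$ integrable, put $I(F)=(\int F^{-\nu})^{-1/(\nu-r)}$. If three such functions satisfy $F(\frac{p+p'}2)\le\frac12(F_0(p)+F_1(p'))$ for all $p,p'$, then $I(F)\le\frac12(I(F_0)+I(F_1))$.
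\end{theorem}

\section{Random-Price Mechanism for Combinatorial Auctions with Large Supply}\label{sec:large}

In this section we introduce the random-price mechanism and prove the following theorem.

\begin{theorem}\label{thm:large}
For private interdependent SOS valuations, there is an EPIC-IR mechanism with expected welfare at least $(1-5\sqrt{m/B})\,\OPT$.
\end{theorem}

We first establish two properties of the price distribution (Lemmas~\ref{lem:clear} and~\ref{lem:stable}). We then prove truthfulness (Lemma~\ref{lem:truth}), bound the welfare (Lemma~\ref{lem:welfare}), and bound the demand (Lemma~\ref{lem:load}). We work with abstract resources, so that Section~\ref{sec:small} can reuse all five lemmas.

\medskip\noindent{\bf Resources and prices.}
Fix $r\ge1$ resources of capacity $1$. Bundle $T$ consumes a vector $a(T)\in[0,\lambda]^r$, with $a(\emptyset)=0$. Let $\LP(w)$ be the largest welfare of a fractional allocation that respects the capacities, that is, $\sum_{k,T}x_k(T)a_j(T)\le1$ for every $j$.

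For prices $p\in\R_+^r$, let $T_k(p)$ maximize $w_k(T)-p\cdot a(T)$. Ties are broken by a fixed order that puts $\emptyset$ first. The dual objective is
\[
D(w,p)=\|p\|_1+\sum_k\max_T\big(w_k(T)-p\cdot a(T)\big).
\]
It is jointly convex and positively homogeneous in $(w,p)$, and non-decreasing in $w$. Weak duality gives $D(w,p)\ge\LP(w)$. If $w\ne0$, then $D(w,p)\ge c(1+\|p\|_1)$ for some $c>0$, so
\[
Z_\nu(w)=\int_{\R_+^r}D(w,p)^{-\nu}\,dp
\]
is finite for all $\nu>r$. We put $Z_\nu(0)=\infty$.

Fix $\kappa\ge r+2$. For $w\ne0$, let $\pi(w)$ be the distribution with density $D(w,p)^{-\kappa}/Z_\kappa(w)$. Let $\pi(0)$ be the point mass at $p=0$.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
{\bf Mechanism RP (Random Prices)}, with parameters $a$, $\kappa$ and $\rho\in(0,1]$:
\begin{enumerate}
\item Elicit the types. Compute the real table $w$ and the shadow tables $w^{(i)}$.
\item For each bidder $i$, with $T_i(p)$ her demand under the \emph{real} table, set
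\[
x_i(T)=\Pr_{p\sim\pi(w^{(i)})}[T_i(p)=T],\qquad P_i=\E_{p\sim\pi(w^{(i)})}\big[p\cdot a(T_i(p))\big].
\]
\item Draw a feasible allocation in which each bidder $i$ receives each non-empty bundle $T$ with probability exactly $\rho\,x_i(T)$. Charge her $\rho P_i$.
\end{enumerate}}}
\end{center}

We will choose the parameters so that step 3 is always possible. If $w=0$, nobody demands anything, so we assume $w\ne0$ from now on. As a reference, let $x^*$ be the fractional allocation in which everybody faces the prices of the real market: $x^*_k(T)=\Pr_{p\sim\pi(w)}[T_k(p)=T]$.

\begin{lemma}[Approximate market clearing]\label{lem:clear}
For any table $w\ne0$, the allocation $x^*$ respects the capacities, and
\[
\sum_k\langle x_k^*,w_k\rangle=\Big(1-\frac r{\kappa-1}\Big)\frac{Z_{\kappa-1}(w)}{Z_\kappa(w)}\ge\Big(1-\frac r{\kappa-1}\Big)\LP(w).
\]
Consequently, $Z_{\kappa-1}(w)/Z_\kappa(w)\le\frac{\kappa-1}{\kappa-1-r}\LP(w)$.
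\end{lemma}
\begin{proof}
Write $D=D(w,\cdot)$, and take expectations under $\pi(w)$. The function $D$ is Lipschitz and piecewise linear. Outside finitely many hyperplanes,
\[
\partial_jD=1-\sum_ka_j(T_k(p))\qquad\text{and}\qquad\sum_kw_k(T_k(p))=D-\sum_jp_j\,\partial_jD.
\]
We have $D^{-\kappa}\partial_jD=-\partial_j(D^{1-\kappa})/(\kappa-1)$. Since $\kappa\ge3$, both $D^{1-\kappa}$ and $p_jD^{1-\kappa}$ tend to $0$ as $p_j\to\infty$. Integrating along coordinate $j$, directly and then by parts, gives
\[
\E[\partial_jD]=\frac{\int D(0_j,p_{-j})^{1-\kappa}\,dp_{-j}}{(\kappa-1)Z_\kappa(w)}\ge0,
\qquad
\E[p_j\,\partial_jD]=\frac{Z_{\kappa-1}(w)}{(\kappa-1)Z_\kappa(w)}.
\]
The integrals converge absolutely, because $\partial_jD$ is bounded, $p_j\le D$, and $\kappa-1>r$.

The first formula says that $x^*$ respects capacity $j$. The second gives the stated welfare, since $Z_{\kappa-1}(w)/Z_\kappa(w)=\E[D]\ge\LP(w)$. The last claim holds because $x^*$ respects the capacities, so its welfare is at most $\LP(w)$.
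\end{proof}

The next lemma is the heart of the analysis. It transfers the self-bounding property from the values to the normalizing constant.

\begin{lemma}[Stability]\label{lem:stable}
For every $\nu\ge r+1$,
\[
\sum_{i=1}^n\Big(1-\frac{Z_\nu(w)}{Z_\nu(w^{(i)})}\Big)\le2(\nu-r).
\]
\end{lemma}
\begin{proof}
For a table $u$, let $\Psi(u)=Z_\nu(u)^{-1/(\nu-r)}$, so that $\Psi(0)=0$. The function $\Psi$ is non-decreasing. Rescaling $p$ shows that $Z_\nu(tu)=t^{r-\nu}Z_\nu(u)$, so $\Psi(tu)=t\Psi(u)$ for $t>0$.

Let $u,u'$ be non-zero tables. By joint convexity of $D$, Theorem~\ref{thm:bbl} applies to $D(\frac{u+u'}2,\cdot)$, $D(u,\cdot)$ and $D(u',\cdot)$. Together with homogeneity, it gives $\Psi(u+u')\le\Psi(u)+\Psi(u')$. This is also true when one of the tables is zero. By Lemma~\ref{lem:sb},
\[
\sum_i\Psi(w^{(i)})\ge\Psi\Big(\sum_iw^{(i)}\Big)\ge(n-2)\Psi(w).
\]
Hence the ratios $z_i=\Psi(w^{(i)})/\Psi(w)\in[0,1]$ satisfy $\sum_i(1-z_i)\le2$. The $i$-th term of the lemma is $1-z_i^{\nu-r}$. It is at most $(\nu-r)(1-z_i)$, because $\nu-r\ge1$.
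\end{proof}

Put $\gamma_i=Z_\kappa(w)/Z_\kappa(w^{(i)})\in[0,1]$. Since $D(w^{(i)},p)\le D(w,p)$ for all $p$, we can write
\begin{equation}\label{eq:split}
\pi(w^{(i)})=\gamma_i\,\pi(w)+\mu_i,\qquad\text{and}\qquad\sum_i(1-\gamma_i)\le2(\kappa-r),
\end{equation}
where $\mu_i$ is a non-negative measure of mass $1-\gamma_i$. If $w^{(i)}\ne0$, its density is $(D(w^{(i)},p)^{-\kappa}-D(w,p)^{-\kappa})/Z_\kappa(w^{(i)})$. If $w^{(i)}=0$, then $\gamma_i=0$ and $\mu_i$ is the point mass at $0$.

We now analyze the mechanism, starting with incentives.

\begin{lemma}\label{lem:truth}
If step 3 is possible at every profile, then Mechanism RP is EPIC-IR.
\end{lemma}
\begin{proof}
Suppose that the others report truthfully. The distribution $\pi(w^{(i)})$ does not depend on the report of bidder $i$. Her report only selects a map $p\mapsto\hat T(p)$, and her utility is
\[
\rho\;\E_{p\sim\pi(w^{(i)})}\big[v_i(\hat T(p),\s)-p\cdot a(\hat T(p))\big].
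\]
The truthful report maximizes the bracket for every $p$. The maximum is non-negative, as the empty bundle gives $0$.
\end{proof}

Let $\bar w_i=\max_Tw_i(T)$. The second bound below is the one we need when bundles are small relative to the capacities.

\begin{lemma}\label{lem:welfare}
The fractional allocation $x$ computed in step 2 satisfies
\begin{align*}
\text{(a)}\quad&\sum_i\langle x_i,w_i\rangle\ge\Big(1-\frac r{\kappa-1}\Big)\LP(w)-\sum_i(1-\gamma_i)\bar w_i,\\
\text{(b)}\quad&\sum_i\langle x_i,w_i\rangle\ge\Big(1-\frac r{\kappa-1}-2\lambda\kappa\Big)\LP(w).
\end{align*}
\end{lemma}
\begin{proof}
By~\eqref{eq:split},
\[
\langle x_i,w_i\rangle=\gamma_i\langle x_i^*,w_i\rangle+\int w_i(T_i(p))\,d\mu_i.
\]
Dropping the integral, and using $\langle x_i^*,w_i\rangle\le\bar w_i$ and Lemma~\ref{lem:clear}, gives (a).

For (b), note that no bundle costs more than $\lambda\|p\|_1$, so $w_i(T_i(p))\ge\bar w_i-\lambda\|p\|_1$. Therefore
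\[
\langle x_i,w_i\rangle\ge\langle x_i^*,w_i\rangle-\lambda\int\|p\|_1\,d\mu_i.
\]
By Lemma~\ref{lem:clear}, it remains to show that $\sum_i\int\|p\|_1\,d\mu_i\le2\kappa\,\LP(w)$.

Bidders with $w^{(i)}=0$ contribute nothing. For the others we use $\|p\|_1\le D(w^{(i)},p)$, together with the following inequality for $0<y\le z$:
\[
y(y^{-\kappa}-z^{-\kappa})=\int_y^z\kappa y\,t^{-\kappa-1}dt\le\frac\kappa{\kappa-1}(y^{1-\kappa}-z^{1-\kappa}).
\]
Taking $y=D(w^{(i)},p)$ and $z=D(w,p)$, we get
\begin{align*}
\int\|p\|_1\,d\mu_i&\le\frac\kappa{\kappa-1}\cdot\frac{Z_{\kappa-1}(w^{(i)})}{Z_\kappa(w^{(i)})}\Big(1-\frac{Z_{\kappa-1}(w)}{Z_{\kappa-1}(w^{(i)})}\Big)\\
&\le\frac{\kappa\,\LP(w)}{\kappa-1-r}\Big(1-\frac{Z_{\kappa-1}(w)}{Z_{\kappa-1}(w^{(i)})}\Big).
\end{align*}
The second step is the last claim of Lemma~\ref{lem:clear}, applied to $w^{(i)}$, and $\LP(w^{(i)})\le\LP(w)$. Summing over $i$ and applying Lemma~\ref{lem:stable} with $\nu=\kappa-1$ finishes the proof.
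\end{proof}

Finally, the allocation exceeds the capacities only by the demand of a few bidders.

\begin{lemma}\label{lem:load}
We have $x=y+y'$ with $y,y'\ge0$, where $y$ respects the capacities and $\sum_{i,T}y'_i(T)\le2(\kappa-r)$.
\end{lemma}
\begin{proof}
Take $y_i=\gamma_ix_i^*$, and apply Lemma~\ref{lem:clear} and~\eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We may assume $B>25m$. Run Mechanism RP with one resource per good, and with
\[
\kappa=1+\tfrac12\sqrt{mB},\qquad C=B-2\kappa+m,\qquad a_\ell(T)=\one[\ell\in T]/C,\qquad\rho=1.
\]
Then $r=m$, $\lambda=1/C$, $\kappa\ge m+2$ and $0<C\le B$. By Lemma~\ref{lem:load}, the load on each good is at most $C+2(\kappa-m)=B-m$. So step 3 is possible by Lemma~\ref{lem:sf}, and the mechanism is EPIC-IR by Lemma~\ref{lem:truth}.

Scaling down an optimal allocation shows that $\LP(w)\ge(C/B)\OPT$. Moreover,
\[
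\Big(1-\frac m{\kappa-1}-\frac{2\kappa}C\Big)\frac CB\ \ge\ 1-\frac m{\kappa-1}-\frac{4\kappa-m}B\ \ge\ 1-4\sqrt{\frac mB}-\frac3B\ \ge\ 1-5\sqrt{\frac mB}\ >\ 0.
\]
The theorem follows from Lemma~\ref{lem:welfare}(b).
\end{proof}

\noindent{\bf Remark.} Suppose that the monotone functions $f=v_k(T,\cdot)$ satisfy only $\sum_i(f(\s)-f(\s_{-i},0_i))\le d\,f(\s)$, for a known $d\ge1$. This covers the $d$-critical valuations of~\cite{EGZ22,EFMM24} and the $d$-self-bounding valuations of~\cite{EFGMM23}. The constant $2$ in Lemmas~\ref{lem:sb}, \ref{lem:stable}, \ref{lem:welfare} and~\ref{lem:load} becomes $d+1$. Choosing $\kappa$ of order $\sqrt{mB/d}$ then gives welfare $(1-O(\sqrt{dm/B}))\OPT$.

\section{Mechanisms for Arbitrary Supply}\label{sec:small}

When $B$ is smaller than $m$, the error term $2(\kappa-r)$ of Lemma~\ref{lem:load} is too large if every good has its own price. We reduce it by pricing groups of goods, and obtain the following theorem.

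\begin{theorem}\label{thm:small}
For private interdependent SOS valuations and all $m,B\ge1$, there is an EPIC-IR mechanism with approximation ratio $O(m^{1/B}(1+\sqrt{m/B}))$. There is also one with ratio $O(m^{2/3})$.
\end{theorem}

Fix an integer $g\ge1$. Partition the goods into $r=\lceil m/g\rceil$ groups $G_1,\dots,G_r$ of size at most $g$, and let $h=2r+2$. We run steps 1 and 2 of Mechanism RP twice.
\begin{itemize}
\item[I.] There is one resource per group, with $a_j(T)=|T\cap G_j|/(gB)$ and $\kappa=2r+1$.
\item[II.] There is a single resource, with $a(T)=1/(6h)$ for all $T\ne\emptyset$ and $\kappa=3$.
\end{itemize}
Let $x=\frac15x^{\rm I}+\frac45x^{\rm II}$, and combine the payments with the same weights. Step 3 is then applied to $x$, with a factor $\rho$ that depends only on $m$ and $B$. A bidder's utility is a fixed combination of her utilities in the two runs, so the proof of Lemma~\ref{lem:truth} shows that the mechanism is EPIC-IR whenever step 3 is possible.

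\begin{lemma}\label{lem:frac}
The welfare of $x$ is at least $\OPT/10$. Moreover, $x=y+z$ with $y,z\ge0$, where the loads of $y$ on the goods of any one group sum to at most $gB$, and $z$ has total mass at most $6h$ on non-empty bundles.
\end{lemma}
\begin{proof}
Let $H$ be the sum of the $h$ largest numbers $\bar w_i$, or of all of them if $n<h$.

In run I, $\LP(w)\ge\OPT$. The numbers $1-\gamma_i$ lie in $[0,1]$ and sum to at most $h$. By Lemma~\ref{lem:welfare}(a), the welfare is at least $\OPT/2-H$.

In run II, $\LP(w)\ge H$, and $\lambda\le1/24$ because $h\ge4$. By Lemma~\ref{lem:welfare}(b), the welfare is at least $H/4$. So the welfare of $x$ is at least $\frac15(\OPT/2-H)+\frac15H=\OPT/10$.

Let $y$ be one fifth of the part of $x^{\rm I}$ that respects the capacities in Lemma~\ref{lem:load}. By that lemma, the rest of $x$ has mass at most $\frac15h+\frac45(6h+4)\le6h$ on non-empty bundles.
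\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
To carry out step 3, we draw tentative bundles so that bidder $i$ holds each $T\ne\emptyset$ with probability $2\rho\,x_i(T)$. We then let a feasible subset of the bidders \emph{survive}. Suppose that, conditioned on holding $T$, bidder $i$ survives with probability $\sigma_{iT}\ge1/2$. If a survivor keeps her bundle with probability $1/(2\sigma_{iT})$, she receives $T$ with probability exactly $\rho\,x_i(T)$. By Lemma~\ref{lem:frac}, the ratio is then $10/\rho$.

\emph{The first bound.} Take $g=\lceil\sqrt{m/B}\,\rceil$. The load of $x$ on each good is at most $\Lambda=gB+6h\le B+37\sqrt{mB}$. Let
\[
\rho=\frac{B}{2e\Lambda(2m)^{1/B}},
\]
and draw the tentative bundles independently. A bidder survives if each of her goods is held by at most $B$ bidders. The probability that a given good is held by $B$ or more other bidders is at most $(2\rho\Lambda)^B/B!\le(2e\rho\Lambda/B)^B=1/(2m)$. A union bound gives $\sigma_{iT}\ge1/2$, and $10/\rho=O(m^{1/B}(1+\sqrt{m/B}))$.

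\emph{The second bound.} For $B\ge6$ it follows from the first, so let $B\le5$. Take $g=\lceil m^{1/3}\rceil$ and $\Lambda=\max\{g^2B,rB\}+6h=O(m^{2/3})$. Call a non-empty bundle \emph{small} if it has at most $g$ goods, and \emph{large} otherwise. The bundles that meet a given small bundle have total $x$-mass at most $g\cdot gB+6h\le\Lambda$. The loads of $y$ sum to at most $rgB$, so the large bundles have total $x$-mass at most $rB+6h\le\Lambda$.

Choose one of the two classes by a fair coin. Independently, let each bidder $i$ draw each bundle $T$ of that class with probability $x_i(T)/(2\Lambda)$. She survives if her bundle is disjoint from all the others. By a union bound, $\sigma_{iT}\ge1/2$. Here $2\rho=1/(4\Lambda)$, so $10/\rho=O(m^{2/3})$.
\end{proof}

\section{Lower Bounds}

In this section we show that our guarantees are tight for $B\ge m$, and nearly tight for $\log m\le B\le m$. The proofs use only incentive compatibility and feasibility.

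\begin{theorem}\label{thm:lb1}
Let $B\ge m\ge3$. No EPIC mechanism for SOS valuations has approximation ratio below $1+\frac1{60}\sqrt{m/B}$. This holds even if the valuation functions are public and are submodular over goods.
\end{theorem}

\begin{theorem}\label{thm:lb2}
Let $R\ge2$ be an integer with $m\ge12R^2B\ln(1+R)$. No EPIC mechanism for private SOS valuations has approximation ratio below $R/6$. Hence $\alpha(m,B)=\Omega\big(\sqrt{(m/B)/\log(2m/B)}\big)$ for all $B\le m$.
\end{theorem}

Both proofs use signals that jointly point at a \emph{target} good and make it slightly more attractive to everyone. No $n-1$ signals reveal the target, so the options offered to a bidder cannot depend on it. A mechanism that responds to preferences will therefore oversell the target.

Fix an integer $q\le m$. Each signal is a vector in $\{0,1\}^{\mathbb Z_{q+1}}$. A profile $\s$ is \emph{regular} if every $s_i$ is a unit vector. In that case we call the position $c_i$ of its non-zero entry the \emph{share} of bidder $i$, and we call $\tau(\s)=\sum_ic_i\bmod(q+1)$ the target. Targets $1,\dots,q$ are goods, and target $0$ belongs to no bundle.

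\begin{lemma}\label{lem:gadget}
For every bundle $T$ there is a non-negative, non-decreasing, submodular function $\Gamma_T$ of the signals such that $\Gamma_T(\s)=2n-1+\one[\tau(\s)\in T]$ at every regular profile.
\end{lemma}
\begin{proof}
Let $f(0)=0$. Let the increment $f(t)-f(t-1)$ be $2$ for $t<n$, be $1$ for $t\in\{n,n+1\}$, and be $0$ afterwards. Then $f(n)=2n-1$. Define
\[
\Gamma_T(\s)=f(\|\s\|_1)+\one[\s\text{ is regular and }\tau(\s)\in T].
\]
Consider raising one coordinate, so that the number of ones becomes $t$. The gain is $2$ if $t<n$, lies in $\{1,2\}$ if $t=n$, lies in $\{0,1\}$ if $t=n+1$, and is $0$ if $t>n+1$. These gains are non-negative and can only decrease as $t$ grows.
\end{proof}

If the shares are uniformly random subject to a given target, any $n-1$ of them are independent and uniform, whatever the target is. Also, given the shares of the others, a bidder's own share can produce any target.

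\subsection{Large Supply}

\begin{proof}[Proof of Theorem~\ref{thm:lb1}]
Let $n=2B$ and $q=m-2$. Goods $1,\dots,q$ are \emph{ordinary}, and the other two are \emph{spare}. Put $\delta=1/(4B)$ and $\eta=q/(8B)$. Let $K$ be the largest even integer that is at most $8\sqrt{B/q}$. Then
\[
K\ge8,\qquad\eta K^2\le8,\qquad\tfrac34\sqrt{q/B}\le\eta K\le\sqrt{q/B}\le1.
\]
Bidder $i$ has private tastes $\xi_{i\ell}\in\{0,\dots,K\}$ for the ordinary goods, and valuation
\[
v_i(T,\s)=\delta\,\one[T\ne\emptyset]\,\Gamma_T(\s)+\sum_{\ell\in T\cap[q]}\frac{1+\eta\,\xi_{i\ell}}q.
\]
It is SOS, and it is submodular in $T$. If the tastes are regarded as further coordinates of her signal, it is a public SOS function, and the argument below is unchanged.

At a regular profile, she has value $\beta=\delta(2n-1)<1$ for being served, plus an additive value for each ordinary good. Being the target adds $\delta$ to the value of a good. One step of taste adds $\eta/q=\delta/2$.

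Let $\mathcal D_\tau$ be the distribution in which the tastes are independent and uniform in $\{0,\dots,K-1\}$, and the shares are uniform subject to having target $\tau$. The types of the bidders other than $i$ have the same distribution for all $\tau$. For $k\in\{0,\dots,K\}$, let $\varphi_{i\ell}(k)$ be the probability that $i$ receives good $\ell$ when the profile is drawn from $\mathcal D_0$ and $\xi_{i\ell}$ is then reset to $k$. Let $\varphi(k)$ be the average of $\varphi_{i\ell}(k)$ over all bidders and ordinary goods.

\emph{Incentives.} Fix the others' types. Suppose that two types of bidder $i$ give her the same values, except that one adds a positive amount to every bundle containing $\ell$. Adding the two incentive constraints shows that this type receives $\ell$ at least as often. This has two consequences. First, $\varphi$ is non-decreasing. Second, a type with taste $k$ and target $\ell$ receives $\ell$ at least as often as the type with taste $k+1$, target $0$, and the same other tastes. Feasibility under $\mathcal D_\ell$ therefore gives $\sum_i\frac1K\sum_{k=1}^K\varphi_{i\ell}(k)\le B$. Averaging over $\ell$,
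\begin{equation}\label{eq:cap}
\sum_{k=1}^K\varphi(k)\le\frac K2.
\end{equation}

\emph{Welfare of the mechanism.} Let $\Delta=\varphi(K)-\varphi(0)\ge0$ and $M=1+\eta(K-1)/2\in[1,3/2]$. Among the numbers $k-\frac{K-1}2$ for $0\le k<K$, the positive ones sum to $K^2/8$ and the negative ones to $-K^2/8$. By~\eqref{eq:cap} and the monotonicity of $\varphi$,
\begin{align*}
\sum_{k=0}^{K-1}(1+\eta k)\varphi(k)&=M\sum_{k=0}^{K-1}\varphi(k)+\eta\sum_{k=0}^{K-1}\Big(k-\frac{K-1}2\Big)\varphi(k)\\
&\le M\Big(\frac K2-\Delta\Big)+\frac{\eta K^2}8\Delta\ \le\ \frac{MK}2.
\end{align*}
So the expected welfare under $\mathcal D_0$ is at most $n(\beta+M/2)$, which is at most $7n/4$.

\emph{Optimal welfare.} Give every bidder one spare copy. Split the bidders into $B$ pairs, and within each pair give each ordinary good to the bidder with the higher taste. The larger of two independent tastes exceeds their mean by $(K^2-1)/(6K)$ in expectation. Thus
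\[
\E[\OPT]\ge n\Big(\beta+\frac M2+\frac{\eta(K^2-1)}{12K}\Big)\ge n\Big(\beta+\frac M2+\frac{\eta K}{13}\Big).
\]
The ratio is at least $1+\frac47\cdot\frac1{13}\cdot\frac34\sqrt{q/B}$. As $q\ge m/3$, this is at least $1+\frac1{60}\sqrt{m/B}$.
\end{proof}

\subsection{Small Supply}

\begin{proof}[Proof of Theorem~\ref{thm:lb2}]
Let $n=RB$, $q=m$ and $b=2n-1$. For a non-empty bundle $F$, consider the SOS valuation
\[
v^F(T,\s)=\one[F\subseteq T]\,\Gamma_T(\s).
\]
At a regular profile, such a bidder has value $b$ for any superset of $F$, plus $1$ if it contains the target.

Put $\eta=1/(4n)$ and $L=\lceil5n\ln(1+R)\rceil$. Then $(1+\eta)^L\ge1+R$ and $R(L+1)\le m/2$. Split the bidders into $B$ teams of size $R$. Independently in each team, give the members uniformly random, pairwise disjoint lists of $L+1$ distinct goods. Each bidder $i$ independently draws a length $t_i\in\{1,\dots,L\}$, where $\Pr[t_i=t]=p_t$ is proportional to $(1+\eta)^t$. Note that $p_1\le\eta/R$. Her valuation is $v^F$, where $F$ consists of the first $t_i$ goods of her list.

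Under $\mathcal D_0$, the shares are uniform subject to target $0$. Under $\mathcal D_*$, a target is drawn uniformly from $[m]$, and the shares are uniform subject to it. Under $\mathcal D_0$ all bidders can be served, so $\OPT=nb$.

\emph{Incentives.} Fix a bidder $i$, and the lists, lengths and shares of the others. These have the same distribution under $\mathcal D_0$ and $\mathcal D_*$, and are independent of the target. Measure the utility of $i$ relative to her utility when she has the zero valuation.

Let $u(F)$ be her utility when she has valuation $v^F$ and the target is $0$. Let $x(F)$ be the probability that she then receives a superset of $F$. The incentive constraints between this type and the zero type give
\begin{equation}\label{eq:u}
0\le u(F)\le b\,x(F).
\end{equation}
For $\ell\notin F$, let $u'$ be her utility when she has valuation $v^F$ and the target is $\ell$. Let $z(F,\ell)$ be the probability that she then receives $\ell$. The type with $v^F$ and target $0$ can imitate this type, so $u(F)\ge u'-z(F,\ell)$. This type can in turn imitate the type with $v^{F\cup\{\ell\}}$ and target $0$, so $u'\ge u(F\cup\{\ell\})+x(F\cup\{\ell\})$. Together,
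\begin{equation}\label{eq:z}
z(F,\ell)\ge x(F\cup\{\ell\})-\big(u(F)-u(F\cup\{\ell\})\big).
\end{equation}

\emph{Feasibility.} For $1\le t\le L+1$, let $x_t$ and $u_t$ be the expectations of $x(F)$ and $u(F)$, where $i$ is a uniformly random bidder and $F$ is the set of the first $t$ goods on her list.

Condition on the data of the others and on these first $t$ goods, with $t\le L$. The next good on her list is uniform among the goods that are neither in $F$ nor on a teammate's list. There are at least $m/2$ such goods. So, under $\mathcal D_*$, the target is one of them with probability at least $1/2$, and it is then distributed like the next good on her list. Since $z\ge0$, inequality~\eqref{eq:z} shows that a random bidder with length $t$ receives the target with probability at least $\frac12(x_{t+1}-u_t+u_{t+1})$. At most $B$ of the $RB$ bidders receive the target. Writing $X=\sum_{t=1}^Lp_tx_{t+1}$, we obtain
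\[
X-\sum_{t=1}^Lp_t(u_t-u_{t+1})\le\frac2R.
\]
Now sum by parts, using $p_t-p_{t-1}=\eta p_{t-1}$, inequality~\eqref{eq:u}, and $\eta b\le1/2$:
\[
\sum_{t=1}^Lp_t(u_t-u_{t+1})\le p_1u_1+\eta\sum_{t=2}^Lp_{t-1}u_t\le bp_1+\eta bX\le\frac1{2R}+\frac X2.
\]
Hence $X\le5/R$.

\emph{Welfare.} The expected fraction of bidders served under $\mathcal D_0$ is
\[
\sum_{t=1}^Lp_tx_t\le p_1+(1+\eta)X\le\frac{5+6\eta}R\le\frac6R.
\]
The expected welfare is therefore at most $(6/R)\OPT$.

For the last statement, take $R=\lfloor\sqrt{(m/B)/(12\ln(m/B))}\rfloor$ when $m/B$ exceeds a sufficiently large constant. Otherwise the statement is trivial.
\end{proof}

\end{document}
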